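\documentclass{amsart}
\usepackage{amsmath,amssymb,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\bpi}{{\boldsymbol\pi}}
\DeclareMathOperator{\mult}{mult}

\begin{document}

\title[Trilinear oscillatory integrals]{Sharp decay of trilinear oscillatory integrals without resolution of singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Xiao's sharp $L^2\times L^2\times L^2$ estimate for trilinear oscillatory integrals with a real analytic phase in the plane. Resolution of singularities is replaced by a Whitney decomposition into dyadic squares. Squares of one size are almost orthogonal as soon as there are boundedly many in each column, or boundedly many in each row. Such a bound comes from counting the roots of a polynomial in one variable.
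\end{abstract}

\maketitle

\section{Introduction}

This note concerns the decay, for large real $\lambda$, of the form
\begin{equation}\label{form}
\Lambda(f_1,f_2,f_3)=\iint e^{i\lambda S(x,y)}f_1(x)f_2(y)f_3(x+y)\,a(x,y)\,dx\,dy .
\end{equation}
The phase $S$ is real-valued and analytic near the origin, and $a$ is smooth with small support. We write $\|\cdot\|$ for the norm of a trilinear form on $L^2(\R)\times L^2(\R)\times L^2(\R)$. Xiao \cite{X} found the exact rate of decay of $\|\Lambda\|$, and we give a short proof of that result.

\subsection{Background}

Without the factor $f_3$, the form \eqref{form} is bilinear and is governed by $\partial_x\partial_yS$. If this derivative does not vanish, the norm is $O(|\lambda|^{-1/2})$, by H\"ormander \cite{H}. For a general analytic phase, Phong and Stein \cite{PS97} read the sharp exponent off the Newton polygon of $\partial_x\partial_yS$. Their proof decomposes the plane along the Puiseux expansions of the zeros of that function.

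\subsection{Motivation}\label{motivation}

Christ, Li, Tao and Thiele \cite{CLTT} proved power decay for a wide class of multilinear oscillatory integrals, which leads to the question of the best exponent. In the plane, the first case beyond the bilinear one is
\[
\Lambda_\bpi(f_1,f_2,f_3)=\int_{\R^2}e^{i\lambda S(z)}a(z)\prod_{j=1}^3f_j(\pi_jz)\,dz,
\]
where $\pi_1,\pi_2,\pi_3\colon\R^2\to\R$ are pairwise linearly independent linear maps. Choose unit vectors $v_j\in\ker\pi_j$ and put $D_\bpi=\prod_j(v_j\cdot\nabla)$. The \emph{relative multiplicity} of $S$ is
\[
n=3+\mult(D_\bpi S),
\]
where $\mult$ is the order of vanishing at the origin. If $D_\bpi S\equiv0$, we read $1/n$ as $0$.

It is enough to study \eqref{form}. Indeed, $\pi_3=A\pi_1+B\pi_2$ with $AB\neq0$, and we may take $x=A\pi_1$ and $y=B\pi_2$ as coordinates. After dilating $f_1$ and $f_2$, the form becomes a constant multiple of \eqref{form}. The operator $D_\bpi$ becomes a nonzero multiple of $D=\partial_x\partial_y(\partial_x-\partial_y)$, so $n$ is unchanged. All proofs below use these coordinates and the notation
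\[
P=DS,\qquad d=\mult(P)=n-3 .
\]

\subsection{Results}

The case $n=3$ of the upper bound below goes back to Li \cite{Li}. The full statement is \cite[Theorem 1.4]{X}.

\begin{theorem}[Xiao]\label{main}
Let $S$ be real analytic near $0\in\R^2$, with relative multiplicity $n$. There is a neighborhood $U$ of $0$ such that, for every $a\in C_c^\infty(U)$,
\begin{equation}\label{upper}
\|\Lambda_\bpi\|\le C|\lambda|^{-\frac1{2n}}\qquad(\lambda\ne0).
\end{equation}
If $a(0)\neq0$, then also
\begin{equation}\label{lower}
\|\Lambda_\bpi\|\ge c|\lambda|^{-\frac1{2n}}\qquad(|\lambda|\ge1).
\end{equation}
The constants $C,c>0$ do not depend on $\lambda$.
\end{theorem}

We settle the lower bound at once, by the scaling example of \cite{X}.

\begin{proof}[Proof of \eqref{lower}]
Let $T$ be the Taylor polynomial of $S$ at $0$ of degree $n-1$, or $T=S$ if $P\equiv0$. Then $DT=0$. Hence $\partial_x\partial_yT$ is a function of $x+y$, which we write as $T_3''(x+y)$. The mixed derivative of $T-T_3(x+y)$ vanishes, so near $0$
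\[
T(x,y)=T_1(x)+T_2(y)+T_3(x+y)
\]
with real $T_j$. Put $\delta=\eta|\lambda|^{-1/n}$ and $f_j=e^{-i\lambda T_j}\mathbf 1_{[-\delta,\delta]}$. Then $\Lambda(f_1,f_2,f_3)$ is the integral of $e^{i\lambda(S-T)}a$ over the hexagon $|x|,|y|,|x+y|\le\delta$, whose area is $3\delta^2$. There $\lambda(S-T)$ is $O(\eta^n)$, or zero if $P\equiv0$. For a small fixed $\eta>0$, the integrand is therefore within $|a(0)|/2$ of $a(0)$. Since $\prod_j\|f_j\|_2=(2\delta)^{3/2}$, we get $\|\Lambda\|\ge\frac12|a(0)|\delta^{1/2}$.
\end{proof}

\subsection{Methods}

Xiao proves \eqref{upper} through an algorithm of resolution of singularities. It cuts a neighborhood of $0$ into curved regions on which $P$ is comparable to a monomial in new coordinates. Gressman and Xiao \cite{GX} use the same algorithm for $L^\infty$ estimates, which imply \eqref{upper} for generic phases with $n\ge9$.

Deng, Shi and Yan \cite{DSY} gave a second proof, valid also for smooth phases with $P$ of finite type. It is the earlier work closest to ours. They first split the plane according to the Newton polygon of $P$. Near the zeros of $P$ they use Greenblatt's construction \cite{G}, in which dyadic squares chosen by a stopping time are enlarged to rectangles. They then apply Greenblatt's theorems on the overlap of these rectangles, and sum over both side lengths and over the size of $P$. Stopping times for oscillatory integral operators appear already in \cite{PS94}.

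We use only squares, and we sum only over their side length. There are three ingredients:
\begin{enumerate}[(1)]
\item the known oscillation and size estimates on one square (Lemmas \ref{osc} and \ref{size});
\item almost orthogonality under a condition on columns alone, or on rows alone (Lemma \ref{orth});
\item the decomposition in Theorem \ref{whitney} below.
\end{enumerate}

All squares are closed and parallel to the axes, and $2Q$ is the concentric double of $Q$. The \emph{dyadic squares} are $Q_0=[-\epsilon,\epsilon]^2$ and the squares obtained from it by repeated quartering. A \emph{column} consists of the dyadic squares $I\times J$ with a given $I$, and a \emph{row} of those with a given $J$.

\begin{theorem}\label{whitney}
Let $P\not\equiv0$ be real analytic near $0$, with $\mult(P)=d$, and let $\epsilon>0$ be small enough. There are constants $c,N>0$ and a family $\mathcal W$ of nonoverlapping dyadic squares, covering almost all of $Q_0$, with the following properties.
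\begin{enumerate}[\rm(i)]
\item For each $Q\in\mathcal W$ of side $r$ there is $\mu\ge cr^d$ such that
\begin{equation}\label{flat}
\max\{r|\partial_yP|,\ r^2|\partial_y^2P|\}\le\mu\le|P|\qquad\text{on }2Q.
\end{equation}
\item For each $r$, the squares of side $r$ in $\mathcal W$ split into two families. The first has at most $N$ members in each column, and the second has at most $N$ in each row.
\end{enumerate}
If $d=0$, then $\mathcal W=\{Q_0\}$.
\end{theorem}

Beyond basic analysis, the only result we quote is the Weierstrass preparation theorem. It serves to bound a number of roots, and we need nothing about how those roots vary.

\subsection*{Concluding remarks}
Ingredient (1) and the idea of a dyadic stopping time are taken from the works cited above. The simplification comes from (2), together with a stopping rule for which the squares can be counted one line at a time. The count uses analyticity, so we do not recover the smooth case of \cite{DSY}. The resolution algorithm of \cite{X}, which has other applications, is neither used nor reproved.

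Section \ref{prelim} proves the three lemmas. Section \ref{ideas} states and illustrates the stopping rule, and Section \ref{decomp} derives Theorem \ref{whitney} from it. Section \ref{final} completes the proof of Theorem \ref{main}.

\section{Preliminaries}\label{prelim}

Let $\Lambda_Q$ be the form \eqref{form} with the integral restricted to $Q$. We write $X\lesssim Y$ if $X\le CY$ with $C$ depending only on $S$ and $a$. Throughout, $\epsilon\le1/2$ is so small that $S$ is analytic near $2Q_0$.

\begin{lemma}\label{osc}
If a dyadic square $Q$ of side $r$ satisfies \eqref{flat} with $\mu>0$, then $\|\Lambda_Q\|\lesssim|\lambda\mu|^{-1/6}$.
\end{lemma}

\begin{lemma}\label{size}
Every dyadic square $Q$ of side $r$ satisfies $\|\Lambda_Q\|\lesssim r^{1/2}$.
\end{lemma}

\begin{lemma}\label{orth}
Let $\mathcal F$ be a family of dyadic squares of one size, with at most $N$ members in each column. Then
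\[
\Big\|\sum_{Q\in\mathcal F}\Lambda_Q\Big\|\le\sqrt{2N}\,\max_{Q\in\mathcal F}\|\Lambda_Q\|.
\]
The same holds with rows in place of columns.
\end{lemma}

The first two lemmas are versions of \cite[Theorem 2.1 and Lemma 1.6]{X}, and we include their proofs. The proof of the first is Li's reduction \cite{Li} to a bilinear form, followed by H\"ormander's $TT^*$ argument \cite{H}. The third should be compared with the orthogonality used in \cite{X} and \cite[Lemma 2.2]{DSY}, which requires bounded overlap in both variables.

In all three proofs we take $\|f_j\|_2=1$ and write $Q=I\times J$.

\subsection{Proof of Lemma \ref{osc}}
We may assume that $f_1$ is supported in $I$ and $f_2$ in $J$. Multiplying $a$ by a bump function gives a smooth $b$, supported in $2Q$, with $b=a$ on $Q$ and $|\partial_y^kb|\lesssim r^{-k}$ for $k\le2$. Apply the Cauchy--Schwarz inequality in $u=x+y$ and expand the square:
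\[
|\Lambda_Q(f_1,f_2,f_3)|^2\le\int\Big|\int(e^{i\lambda S}b)(x,u-x)f_1(x)f_2(u-x)\,dx\Big|^2du=\int B_\tau\,d\tau .
\]
Here $B_\tau=\iint e^{i\lambda S_\tau(x,y)}b_\tau(x,y)F_\tau(x)G_\tau(y)\,dx\,dy$, with
\begin{align*}
S_\tau(x,y)&=S(x+\tau,y-\tau)-S(x,y),& F_\tau(x)&=f_1(x+\tau)\overline{f_1(x)},\\
b_\tau(x,y)&=b(x+\tau,y-\tau)\overline{b(x,y)},& G_\tau(y)&=f_2(y-\tau)\overline{f_2(y)}.
\end{align*}
The amplitude $b_\tau$ is supported in the rectangle $R=2Q\cap(2Q+(-\tau,\tau))$.

Fix $\tau\ne0$, and let $T$ be the operator with kernel $e^{i\lambda S_\tau}b_\tau$. The kernel of $TT^*$ is
\[
K(x,x')=\int e^{i\phi(y)}b_\tau(x,y)\overline{b_\tau(x',y)}\,dy,
\qquad \phi(y)=\lambda\big(S_\tau(x,y)-S_\tau(x',y)\big).
\]
If $(x,y)$ and $(x',y)$ lie in $R$, then
\[
\phi'(y)=\lambda\int_{x'}^x\int_0^\tau P(s+t,y-t)\,dt\,ds,
\]
and all the points $(s+t,y-t)$ lie in $2Q$ by convexity. Put $\nu=|\lambda\mu\tau(x-x')|$. Since $P$ has one sign on $2Q$, \eqref{flat} gives
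\[
|\phi'|\ge\nu,\qquad|\phi''|\le\nu/r,\qquad|\phi'''|\le\nu/r^2 .
\]
Two integrations by parts, together with the trivial bound, give $|K|\lesssim r(1+r\nu)^{-2}$. The integral of this bound in either $x$ or $x'$ is $2|\lambda\mu\tau|^{-1}$. By Schur's test,
\[
|B_\tau|\lesssim|\lambda\mu\tau|^{-1/2}\|F_\tau\|_2\|G_\tau\|_2 .
\]
Use this estimate for $|\tau|>\delta$, and use $|B_\tau|\lesssim\|F_\tau\|_1\|G_\tau\|_1\le1$ for $|\tau|\le\delta$. As $\int\|F_\tau\|_2^2\,d\tau=\int\|G_\tau\|_2^2\,d\tau=1$, we obtain
\[
|\Lambda_Q(f_1,f_2,f_3)|^2\lesssim\delta+|\lambda\mu\delta|^{-1/2}.
\]
Now take $\delta=|\lambda\mu|^{-1/3}$.\qed

\subsection{Proof of Lemma \ref{size}}
By the Cauchy--Schwarz inequality, the integral of $|f_1(x)f_2(y)f_3(x+y)|$ over $Q$ is at most
\[
\Big(\iint_Q|f_1(x)|^2\,dx\,dy\Big)^{1/2}\Big(\iint_{\R^2}|f_2(y)f_3(x+y)|^2\,dx\,dy\Big)^{1/2}.
\]
The first factor is at most $r^{1/2}$, and the second equals $1$.\qed

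\subsection{Proof of Lemma \ref{orth}}
This is the discrete form of the previous proof. We have
\[
|\Lambda_Q(f_1,f_2,f_3)|\le\|\Lambda_Q\|\,\|f_1\|_{L^2(I)}\|f_2\|_{L^2(J)}\|f_3\|_{L^2(I+J)} .
\]
The sum of the right side over $\mathcal F$ is at most $\max\|\Lambda_Q\|$ times
\[
\Big(\sum_{I\times J\in\mathcal F}\|f_1\|_{L^2(I)}^2\Big)^{1/2}
\Big(\sum_J\|f_2\|_{L^2(J)}^2\sum_{I:\,I\times J\in\mathcal F}\|f_3\|_{L^2(I+J)}^2\Big)^{1/2}.
\]
Each $I$ occurs at most $N$ times, so the first factor is at most $\sqrt N$. For fixed $J$, the intervals $I+J$ cover almost every point at most twice, so the second factor is at most $\sqrt2$. For rows, exchange the roles of $(I,f_1)$ and $(J,f_2)$.\qed

\section{The stopping rule and two examples}\label{ideas}

We want squares on which $P$ is nearly constant. We recognize them by a test at the center alone. The centers of a column lie on one vertical line, so counting the failures in a column becomes a problem in one variable.

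\begin{definition}
Let $\mathcal D$ be the finite set of derivatives $\partial^\beta P$, $0\le|\beta|<d$, that do not vanish identically. A square with center $z$ and side $r$ is \emph{good} if
\begin{equation}\label{test}
10r|\partial_xg(z)|\le|g(z)|\quad\text{and}\quad10r|\partial_yg(z)|\le|g(z)|\qquad\text{for all }g\in\mathcal D.
\end{equation}
Otherwise it is \emph{bad}.
\end{definition}

Starting from $Q_0$, we keep each good square and quarter each bad one. The two examples below explain the rule and are not used later.

\begin{example}
For $P=y$, a square centered at $(x,y)$ is bad exactly when $|y|<10r$. Each column has boundedly many bad squares, while some rows are entirely bad. It is therefore essential that Lemma \ref{orth} restricts only one direction. For $P=xy$ the bad squares follow both axes, which accounts for the two families in Theorem \ref{whitney}(ii).
\end{example}

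\begin{example}
Let $P=y^2-x^4$, and consider a square centered at $(x,0)$ with $x\ne0$. The test for $g=P$ asks only that $40r\le|x|$, although $P$ has a zero at distance $x^2$ from the center. The test for $g=\partial_yP$ rejects this square. This is why $\mathcal D$ includes derivatives of $P$.
\end{example}

\section{A decomposition into squares}\label{decomp}

\subsection{Good squares}

\begin{lemma}\label{good}
If $\epsilon$ is small enough, then every good dyadic square with center $z$ and side $r$ satisfies \eqref{flat} with $\mu=|P(z)|/2$. Moreover $\mu\ge cr^d$, where $c>0$ depends only on $P$.
\end{lemma}

\begin{proof}
Iterating \eqref{test} gives
\[
(10r)^{|\alpha|}|\partial^\alpha P(z)|\le|P(z)|\qquad(|\alpha|\le d).
\]
Some derivative of $P$ of order $d$ is bounded away from zero near the origin. Hence $\mu\ge cr^d$, with $c$ independent of the small number $\epsilon$. For $w\in[-1,1]^2$, Taylor's formula now reads
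\[
\frac{P(z+rw)}{P(z)}-1=\sum_{1\le|\alpha|\le d}c_\alpha\frac{w^\alpha}{\alpha!}+E(w),\qquad|c_\alpha|\le10^{-|\alpha|}.
\]
The sum is bounded by $e^{1/5}-1<1/4$, and each of its first and second derivatives by $e^{1/5}/10<1/4$. The remainder $E$ and its first and second derivatives are $O(r^{d+1}/\mu)=O(\epsilon)$, with constants depending only on $P$. So for small $\epsilon$, the left side and its first and second derivatives in $w$ are bounded by $1/2$. Since $2Q=z+r[-1,1]^2$, this gives \eqref{flat}.
\end{proof}

\subsection{Bad squares}

We use the Weierstrass preparation theorem in the following form \cite[\S6.1]{Hbook}. Suppose that $h$ is holomorphic near $0\in\mathbb C^2$, and that $h(0,y)$ vanishes to finite order $m\ge0$ at $y=0$. Then $h=uW$ near $0$, where $u$ is holomorphic and nowhere zero, and $W$ is a monic polynomial of degree $m$ in $y$ with coefficients holomorphic in $x$.

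\begin{lemma}\label{bad}
Let $g\not\equiv0$ be analytic near $0$. There is a number $N_g$ such that, if $\epsilon$ is small enough, each column contains at most $N_g$ squares whose center $z$ and side $r$ satisfy
\begin{equation}\label{fail}
10r|\partial_yg(z)|>|g(z)| .
\end{equation}
The same holds for rows, with $\partial_x$ in place of $\partial_y$.
\end{lemma}

\begin{proof}
Remove from $g$ the highest power $x^k$ that divides it, and apply the preparation theorem to the quotient. Near $0$ we get
\begin{equation}\label{factor}
g(x,y)=x^ku(x,y)\prod_{j=1}^m\big(y-y_j(x)\big),
\end{equation}
where for each $x$ the complex roots $y_j(x)$ are listed in any order. The function $\partial_yu/u$ is bounded near $0$, and $r\le2\epsilon$. So for small $\epsilon$ we have $|\partial_yu/u|\le1/(20r)$ on $Q_0$.

Let $(x,y)\in Q_0$ satisfy $|y-y_j(x)|\ge20mr$ for all $j$. At this point the product rule gives
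\[
|\partial_yg|\le\Big(\Big|\frac{\partial_yu}{u}\Big|+\sum_{j=1}^m\frac1{|y-y_j(x)|}\Big)|g|\le\frac{|g|}{10r}.
\]
Thus \eqref{fail} at $z=(x,y)$ forces $|y-y_j(x)|<20mr$ for some $j$. The centers in a column have the same $x$, and their $y$-coordinates are spaced $r$ apart. Each of the $m$ roots therefore accounts for at most $40m$ centers. The statement for rows follows by exchanging $x$ and $y$.
\end{proof}

\subsection{Proof of Theorem \ref{whitney}}
Take $\epsilon$ so small that Lemma \ref{good} holds and Lemma \ref{bad} holds for every $g\in\mathcal D$. Let $\mathcal W$ be the family of maximal good dyadic squares. They do not overlap, and Lemma \ref{good} gives (i).

If no $g\in\mathcal D$ vanishes at a point of $Q_0$, then by continuity every sufficiently small dyadic square containing that point is good. By \eqref{factor} and Fubini's theorem, the zero set of each $g$ in $Q_0$ has measure zero. Hence $\mathcal W$ covers almost all of $Q_0$.

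If $Q_0$ is good, then $\mathcal W=\{Q_0\}$ and (ii) is clear. This happens when $d=0$, since $\mathcal D$ is then empty. Otherwise each $Q\in\mathcal W$ has a bad parent. Put $Q$ in the first family if its parent violates one of the inequalities for $\partial_y$ in \eqref{test}, and in the second family if not. The parents of the squares in one column lie in a single column, and each has two children in the original column. By Lemma \ref{bad}, the first family has at most $2\sum_{g\in\mathcal D}N_g$ members in each column. The parents of the second family violate an inequality for $\partial_x$, so that family obeys the same bound in each row. This proves (ii).\qed

\section{Proof of Theorem \ref{main}}\label{final}

It remains to prove \eqref{upper} for the form \eqref{form}. Let $U$ be the interior of $Q_0$. If $P\equiv0$, the claim is Lemma \ref{size} for $Q_0$. Otherwise take $\epsilon$ and $\mathcal W$ from Theorem \ref{whitney}. If $d=0$, the claim is Lemma \ref{osc} for $Q_0$.

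Let $d\ge1$. The integral \eqref{form} converges absolutely by the proof of Lemma \ref{size}, so $\Lambda=\sum_{Q\in\mathcal W}\Lambda_Q$. For $Q\in\mathcal W$ of side $r$, property (i) and Lemmas \ref{osc} and \ref{size} give
\[
\|\Lambda_Q\|\lesssim\min\big\{r^{1/2},\ |\lambda r^d|^{-1/6}\big\}.
\]
By property (ii) and Lemma \ref{orth}, the sum of $\Lambda_Q$ over all $Q\in\mathcal W$ of side $r$ obeys the same bound. Put $\rho=|\lambda|^{-1/(d+3)}$, so that $|\lambda\rho^d|^{-1/6}=\rho^{1/2}$. Summing two geometric series over the dyadic side lengths $r$, we conclude that
\[
\|\Lambda\|\lesssim\sum_{r\le\rho}r^{1/2}+\sum_{r>\rho}|\lambda r^d|^{-1/6}\lesssim\rho^{1/2}=|\lambda|^{-\frac1{2n}} .
\]
This is \eqref{upper}.\qed

\end{document}
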